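\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The 2D viscous shallow water equations]{A short proof of local well-posedness for the two-dimensional viscous Saint-Venant system with a vacuum free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Wang and Xin on local classical solutions of the two-dimensional viscous shallow water equations with a physical vacuum boundary. Their weighted energy is shown to be built from ordinary Sobolev norms on the closed manifold $\T\times\mathbb S^4$. The nonlinearity therefore acts on a Banach algebra, and the solution comes from one linear elliptic estimate and one contraction in the energy norm. The argument covers the full-gradient and the symmetric viscous stress, as well as general domains.

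The bound on the highest-order energy requires a tangential condition on the initial depth, a stronger form of which is used in the original proof. An example shows that this bound can fail when the depth is only in $H^7$.
\end{abstract}

\maketitle

\section{Introduction}

We consider a shallow layer of viscous fluid, with depth $\rho$ and velocity $u$, which occupies a moving planar region $\Omega(t)$ with boundary $\Gamma(t)$:
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\quad \rho>0&\text{in }\Omega(t),\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^2=\dv(\rho\,\cC\nabla u)&\text{in }\Omega(t),\\
\rho=0,\quad \mathcal V(\Gamma(t))=u\cdot N(t)&\text{on }\Gamma(t),\\
(\rho,u)|_{t=0}=(\rho_0,u_0)&\text{in }\Omega=\Omega(0).
\end{cases}
\end{equation}
Here $N(t)$ is the outer normal, $\mathcal V$ is the normal speed, and
\[
\cC X=X+\kappa X^T,\qquad \kappa\in\{0,1\}.
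\]
Thus $\kappa=1$ gives the viscous stress $2\rho\mathbb D(u)$, where $\mathbb D(u)$ is the symmetric part of $\nabla u$, and $\kappa=0$ gives $\rho\nabla u$. For classical solutions the total stress vanishes on $\Gamma(t)$ because $\rho$ does. The initial depth has a physical vacuum on $\Gamma=\partial\Omega$:
\begin{equation}\label{depth}
\rho_0\in H^7(\Omega),\qquad C_1\operatorname{dist}(x,\Gamma)\le\rho_0(x)\le C_2\operatorname{dist}(x,\Gamma),\qquad C_1>0 .
\end{equation}

For inviscid flow, the local theory with a physical vacuum is due to Coutand and Shkoller \cite{CS} and Jang and Masmoudi \cite{JM}. For the viscous Saint-Venant system, Li, Wang and Xin constructed local classical solutions in one dimension \cite{LWX1} and then in two \cite{LWX}. Large global solutions were obtained by Xin, Zhang and Zhu \cite{XZZ} in one dimension and by Chen, Zhang and Zhu \cite{CZZ} under spherical symmetry. More recently, Wang, Zhang and Zhu \cite{WZZ} treated spherically symmetric gaseous stars with viscosity $\rho^\delta$, $\delta<1$. Zhang, Zhao and Zhu \cite{ZZZ} treated three-dimensional flow with $\delta>1$. These later results do not contain the theorem of \cite{LWX}.

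The proof in \cite{LWX} estimates the mixed derivatives of order up to eight in a prescribed sequence, first for the nonlinear problem and again for a linearization with variable coefficients. It also uses a Galerkin scheme built on the eigenfunctions of a singular operator, and an iteration which converges in a weaker norm. Our purpose is to prove the same theorem without these steps.

One point in the statement needs correction. The proof in \cite{LWX} uses the bounds $|\partial_1^l\rho_0|\le C\rho_0$, $l\le7$, where $\partial_1$ is the tangential derivative. They are stated in \cite[\S3.3]{LWX} as a consequence of Hardy's inequality, but they do not follow from \eqref{depth}. We obtain existence, uniqueness, regularity and the boundary condition from \eqref{depth} alone. For the terms of the energy with eight space derivatives we use only the weaker condition
\begin{equation}\tag{H}\label{H}
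\rho_0^{-1/2}\partial_1^7\rho_0\in L^2(\Omega).
\end{equation}
Theorem \ref{th:example} shows that the energy bound is false if \eqref{H} is simply omitted.

\medskip
\underline{\emph{Methodology}.}
The proof rests on three observations.

(i) In the energy of \cite{LWX}, each normal derivative carries an additional factor $\sqrt{\rho_0}$. On the slab $\T\times(0,1)$, such norms are the usual Sobolev norms of zonal functions on $\T\times\mathbb S^4$. The only product estimate we need is then the standard one.

(ii) It suffices to invert the time-independent operator $\dv(\rho_0\,\cC D\,\cdot)$. Its regularity theory is a single induction, because the equation can be integrated explicitly for the normal flux.

(iii) The velocity gradient and its time derivatives form a Banach algebra. On functions with prescribed initial derivatives, the nonlinear part of the stress has Lipschitz constant $O(\sqrt T)$ in this algebra. The contraction principle gives the solution and the energy bound together.

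The individual devices have precedents. The formulation, the energy, the boundary condition and the form of the uniqueness estimate are from \cite{LWX}. Weights which grow with the number of normal derivatives appear in \cite{JM}, and their diagonalization by Jacobi polynomials is familiar in approximation theory \cite{BG}. Reading a power weight as extra dimensions goes back at least to Weinstein \cite{W}. Away from vacuum, freezing the Lagrangian coefficients at $t=0$ is a standard method; see \cite{D}. So is recovering space derivatives from time derivatives \cite[\S7.1]{E}. Apart from textbook calculus in Sobolev spaces, we quote only the classical inequalities of Hardy and Korn and the theorem of Lions on coercive parabolic problems.

\medskip
\underline{\emph{Outline of the paper}.}
Section \ref{s:main} states the results and Section \ref{s:prelim} describes the function spaces. The linear theory occupies Sections \ref{s:ell} and \ref{s:lin}. Existence and uniqueness are proved in Sections \ref{s:ex} and \ref{s:uniq}. The last two sections, on general domains and on the counterexample, are not needed for the main theorem.

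\section{Reformulation and Main Results}\label{s:main}

\subsection{Fixing the domain}
Except in Section \ref{s:gen}, we take $\Omega=\T\times(0,1)$ with $\T=\mathbb R/\mathbb Z$. We write $Dv=(\partial_jv^i)$ and take the divergence of a matrix along its rows. Let $\eta$ be the flow of $u$, and set
\[
v=u\circ\eta,\qquad \eta=x+\int_0^tv\dd s,\qquad A=(D\eta)^{-1},\qquad J=\det D\eta .
\]
Then $\rho\circ\eta=\rho_0/J$, and Piola's identity turns \eqref{euler} into
\begin{equation}\label{lag}
\rho_0\partial_tv=\dv(\rho_0\cS),\qquad \cS=\big(\cC(Dv\,A)-\rho_0J^{-1}I\big)A^T,\qquad v|_{t=0}=u_0 .
\end{equation}
For $\kappa=0$ and $a=JA$, this is the equation of \cite[Theorem 2.1]{LWX}:
\[
\rho_0\partial_tv^i+a_i^k(\rho_0^2J^{-2}),_k=a_l^k(\rho_0J^{-2}a_l^jv^i,_j),_k .
\]
The Eulerian system in \cite{LWX} is written with $\kappa=1$, which is why we treat both values. A solution of \eqref{lag} is called \emph{classical} if $v,\partial_tv,Dv,D^2v$ are continuous on $\overline\Omega\times[0,T]$ and $J>0$ there.

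We split the stress as $\cS=\cC Dv+\cN(Dv)$. For a matrix field $X(x,t)$,
\begin{equation}\label{N}
\cN(X)=\cP(A)X+\rho_0\cQ(A),\qquad A=\Big(I+\int_0^tX\dd s\Big)^{-1},
\end{equation}
where $\cP(A)X=\cC(XA)A^T-\cC X$ and $\cQ(A)=-(\det A)A^T$. All that matters for the existence proof is that $\cP$ and $\cQ$ are polynomials and that $\cP(I)=0$.

\subsection{The higher-order energy functional}
Following \cite{LWX}, let
\begin{equation}\label{E}
\begin{aligned}
E(t,v)={}&\sum_{j\le4}\|\sqrt{\rho_0}\,\partial_t^jv\|_{L^2}^2+\sum_{2j+l\le7}\|\sqrt{\rho_0}\,\partial_t^j\partial_1^lDv\|_{L^2}^2\\
&+\sum_{2j+l+n\le8,\ n\ge2}\|\rho_0^{n/2}\partial_t^j\partial_1^l\partial_2^nv\|_{L^2}^2 .
\end{aligned}
\end{equation}
At $t=0$ the derivatives $u_j=\partial_t^jv|_{t=0}$ are computed from the equation:
\begin{equation}\label{data}
\rho_0u_{j+1}=\dv\big(\rho_0(\cC Du_j+F_j)\big)\quad\text{in }\Omega,\qquad 0\le j\le3 .
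\end{equation}
Here $F_j$ is the value of $\partial_t^j\cN(X)$ at $t=0$ when $\partial_t^iX|_{t=0}=Du_i$. Since $A(0)=I$ and $\partial_tA=-AXA$, it is a polynomial in $\rho_0$ and the $Du_i$ with $i<j$. We write $E_0$ for the resulting initial energy.

\subsection{Main result on the fixed domain problem}

\begin{theorem}\label{th:main}
Let $\kappa\in\{0,1\}$, let $\rho_0$ satisfy \eqref{depth}, and let $E_0<\infty$. There is $T>0$, depending only on $\rho_0$ and $E_0$, such that \eqref{lag} has a unique classical solution on $[0,T]$. It satisfies
\begin{gather}
v\in C([0,T];H^4(\Omega))\cap C^1([0,T];H^3(\Omega)),\label{reg}\\
\cC(Dv\,A)A^TD\rho_0=0\quad\text{on }\Gamma\times[0,T].\label{bc}
\end{gather}
If \eqref{H} holds, then, for a polynomial $P$ depending only on $\rho_0$,
\begin{equation}\label{bound}
\sup_{0\le t\le T}E(t,v)\le2M_0,\qquad M_0=P(E_0).
\end{equation}
Without \eqref{H}, this bound holds once the terms with eight space derivatives are removed from $E(t,v)$.
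\end{theorem}

For $\kappa=0$, condition \eqref{bc} reads $(\rho_0),_ka_l^ka_l^jv^i,_j=0$, as in \cite{LWX}.

\subsection{Main result on the vacuum free boundary problem}

\begin{theorem}\label{th:euler}
Under the hypotheses of Theorem \ref{th:main}, problem \eqref{euler} has a unique classical solution on an interval $[0,T]$. It has $\Omega(t)=\eta(\Omega,t)$ with $\eta\in C^2([0,T];H^3(\Omega))$, and
\[
(\rho,u)\circ\eta\in C([0,T];H^4(\Omega)),\qquad(\partial_t\rho,\partial_tu)\circ\eta\in C([0,T];H^3(\Omega)).
\]
Moreover $(\cC\nabla u)\nabla\rho=0$ on $\Gamma(t)$. For $\kappa=1$ this says that $\mathbb D(u)\nabla\rho=0$.
\end{theorem}

\subsection{Remarks}
Condition \eqref{H} holds if $|\partial_1^7\rho_0|\le C\rho_0$, and also, by Lemma \ref{le:m} below applied at one order higher, if $\rho_0\in H^8$. It cannot be dropped from \eqref{bound}.

\begin{theorem}\label{th:example}
Let $\kappa=0$. There are $\rho_0$ satisfying \eqref{depth} and $u_0\in C^\infty(\overline\Omega)$, with $E_0<\infty$, for which $\sup_{0\le t\le T'}E(t,v)=\infty$ for every $T'\in(0,T]$.
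\end{theorem}

\begin{remark}
Under \eqref{H} the proof shows that $E(t,v)$ is continuous in $t$. Also $E_0>0$, since $u_0=0$ forces $u_1=-2D\rho_0$. After shortening the interval, one may therefore take $M_0=E_0$ in \eqref{bound}.
\end{remark}

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
Constants $C,c>0$ and polynomials $P$ depend only on $\rho_0$. In particular they do not depend on $T\in(0,1]$. The sign $\sim$ denotes a two-sided bound, and inclusions between spaces are continuous.

Put $d=x_2(1-x_2)$, so that $d\sim\rho_0$. Let $\cH^k$ be the space of functions for which
\[
\|f\|_k^2=\sum_{|\alpha|\le k}\int_\Omega d^{\,1+\alpha_2}|\partial^\alpha f|^2\dd x
\]
is finite. For $k\ge1$ we also use
\[
\cH^k_+=\{f:\ f,Df\in\cH^{k-1}\},\qquad V=\cH^1_+ .
\]
Comparing weights, we see that multiplication by a function in $C^k(\overline\Omega)$ is bounded on $\cH^k$, that $\partial_1:\cH^k\to\cH^{k-1}$ is bounded, and that
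\begin{equation}\label{triv}
\|f\|_k\le C(\|f\|_0+\|Df\|_{k-1}).
\end{equation}
In particular $\cH^k_+\subset\cH^k$. The same comparison gives
\begin{equation}\label{Eeq}
E(t,v)\sim\sum_{j=0}^4\|\partial_t^jv\|_0^2+\sum_{j=0}^3\|\partial_t^jDv\|_{7-2j}^2 .
\end{equation}
Indeed, each term of \eqref{E} occurs on the right. The remaining terms there contain $\partial^\alpha\partial_1v$ with $\alpha_2\ge1$, and the same derivative occurs in \eqref{E} with a smaller power of $d$.

\subsection{The weighted spaces as Sobolev spaces}
Let $p_n$ be the polynomial of degree $n$ in the orthonormal system of $L^2((0,1),d\dd x_2)$. Expand $f\in\cH^0$ as
\[
f=\sum_{\xi\in2\pi\mathbb Z,\ n\ge0}f_{\xi n}e^{i\xi x_1}p_n(x_2),\qquad\text{and put}\quad\mu_{\xi n}=1+\xi^2+n(n+3).
\]
Let $M=\T\times\mathbb S^4$, and define $\Pi:M\to\overline\Omega$ by $\Pi(x_1,\omega)=(x_1,(1+\omega_5)/2)$.

\begin{lemma}\label{le:sphere}
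For every integer $k\ge0$, the three quantities in
\[
\|f\|_k^2\sim\sum\mu_{\xi n}^k|f_{\xi n}|^2\sim\|f\circ\Pi\|_{H^k(M)}^2
\]
are finite together and are comparable.
\end{lemma}

\begin{proof}
The $p_n$ are rescaled Gegenbauer polynomials of index $3/2$. Their differential equation is the case $l=0$ of
\begin{equation}\label{geg}
-\big(d^{\,l+2}p_n^{(l+1)}\big)'=(n-l)(n+l+3)\,d^{\,l+1}p_n^{(l)},
\end{equation}
and the other cases follow by differentiation. The map $\Pi$ carries the volume of $M$ to a multiple of $d\dd x$. The Laplacian of $\mathbb S^4$ acts on functions of $x_2$ as $d^{-1}\partial_2(d^2\partial_2)$. So $e^{i\xi x_1}p_n$ lifts to an eigenfunction of $1-\Delta_M$ with eigenvalue $\mu_{\xi n}$. This proves the second equivalence.

Let $g=g(x_2)$ satisfy $\int d^{\,l+1}|g^{(l)}|^2<\infty$ for all $l\le k$. Then $d^{\,l+2}g^{(l)}$ tends to zero along a sequence approaching either endpoint. We may thus integrate by parts with \eqref{geg}, and obtain
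\[
\int_0^1d^{\,l+1}g^{(l)}p_n^{(l)}=\lambda_{nl}\int_0^1d\,g\,p_n,\qquad\lambda_{nl}=\prod_{i<l}(n-i)(n+i+3).
\]
In particular the $p_n^{(l)}$, $n\ge l$, are orthogonal for the weight $d^{\,l+1}$, with squared norms $\lambda_{nl}$. They span all polynomials, so they are complete. Parseval's identity now gives
\[
\|f\|_k^2=\sum_{\xi,n}\Big(\sum_{|\alpha|\le k}\xi^{2\alpha_1}\lambda_{n\alpha_2}\Big)|f_{\xi n}|^2\qquad(f\in\cH^k),
\]
and the inner sum is comparable to $\mu_{\xi n}^k$. Conversely, if the series is finite, the same identity shows that the expansion of $f$ converges in $\cH^k$.
\end{proof}

The manifold $M$ is closed and has dimension five. The standard Sobolev calculus on $M$ (see \cite[Chapter 13]{T}) therefore gives, for integers $k,l$,
\begin{equation}\label{prod}
\|fg\|_l\le C\|f\|_k\|g\|_l\qquad\text{if }k\ge3\text{ and }0\le l\le k .
\end{equation}
It also shows that, for $k\ge3$, a function $f\in\cH^k$ is continuous, and that $1/f\in\cH^k$ if $\inf f>0$. By the product rule, $\cH^6_+$ is likewise an algebra containing such reciprocals.

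We next recall Hardy's inequality \cite{K}:
\[
\|d^{\,\theta}f\|_{L^2}\le C\big(\|d^{\,\theta+1}f\|_{L^2}+\|d^{\,\theta+1}\partial_2f\|_{L^2}\big),\qquad\theta\ge0 .
\]
It shows that $\cH^1\subset L^2$ and that $D:\cH^{k+2}\to\cH^k$ is bounded. Hence
\begin{equation}\label{emb}
\cH^{k+1}\subset\cH^k_+,\qquad\cH^{2k+1}\subset H^k(\Omega).
\end{equation}

\subsection{The initial depth profile}
Define
\[
Y_0=\begin{cases}\cH^7&\text{if \eqref{H} holds},\\ \cH^6_+&\text{otherwise},\end{cases}
\qquad Y_1=\cH^5,\quad Y_2=\cH^3,\quad Y_3=\cH^1,\quad Y_4=\cH^0 .
\]
These spaces increase with the index, and $\cH^7\subset Y_0\subset H^3(\Omega)$ by \eqref{emb}. From \eqref{prod},
\begin{equation}\label{Y}
Y_i\cdot Y_l\subset Y_{\max(i,l)}\qquad\text{if }\min(i,l)\le2 .
\end{equation}

\begin{lemma}\label{le:m}
The function $m=\rho_0/d$ belongs to $H^6(\Omega)$, and $m,1/m\in Y_0$.
\end{lemma}

\begin{proof}
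The first claim is the Hardy inequality of \cite{CS}. It follows from
\[
\rho_0/x_2=\int_0^1(\partial_2\rho_0)(x_1,sx_2)\dd s
\]
and the analogous formula at $x_2=1$, because the dilation has norm at most $s^{-1/2}$ on $H^6$. In particular $m\in\cH^6_+$.

For $|\alpha|=7$, Leibniz's rule for $\partial^\alpha(dm)$ gives $d\,\partial^\alpha m\in L^2$. This controls every term of $\|m\|_7$ except $d^{1/2}\partial_1^7m=d^{-1/2}\partial_1^7\rho_0$, which is covered by \eqref{H}. Finally, $\inf m>0$ by \eqref{depth}.
\end{proof}

\subsection{The variational setting}

\begin{lemma}\label{le:V}
The space $C_c^\infty(\Omega)$ is dense in $V$, and
\begin{equation}\label{korn}
\int_\Omega\rho_0\,\cC Du:Du\dd x+\|u\|_0^2\ge c\|u\|_V^2\qquad(u\in V).
\end{equation}
\end{lemma}

\begin{proof}
Bounded functions are dense in $V$, by truncation. The cutoff
\[
\chi_\varepsilon=\min\{1,(\log(d/\varepsilon^2))_+/|\log\varepsilon|\}
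\]
vanishes near $\Gamma$, tends to $1$, and satisfies $\|D\chi_\varepsilon\|_0^2\le C/|\log\varepsilon|$. So $\chi_\varepsilon u\to u$ in $V$ for bounded $u$, and it remains to mollify.

Inequality \eqref{korn} is clear for $\kappa=0$. For $\kappa=1$ we have $\cC Du:Du=2|\mathbb D(u)|^2$. Korn's inequality \cite{N} states that
\[
\|Du\|_{L^2}^2\le C\big(\|\mathbb D(u)\|_{L^2}^2+\|u\|_{L^2}^2\big)
\]
on a bounded Lipschitz domain. For $0<s<1/4$, the strip $\T\times(s,1-s)$ is the union of two translates of $\T\times(0,1/2)$, so the inequality holds on it with a constant independent of $s$. Integrating in $s$ produces the weight $\min\{x_2,1-x_2,1/4\}\sim d$.
\end{proof}

By density, if $S,f\in\cH^0$ and $\dv(\rho_0S)=\rho_0f$ in the sense of distributions, then
\begin{equation}\label{weak}
\int_\Omega\rho_0S:D\varphi\dd x=-\int_\Omega\rho_0f\cdot\varphi\dd x\qquad\text{for all }\varphi\in V .
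\end{equation}
No boundary condition has to be imposed or checked.

\section{Elliptic Estimates}\label{s:ell}

\begin{lemma}\label{le:flux}
If $q\in\cH^0$, $g\in\cH^k$ and $\partial_2(dq)=dg$, then $\|\partial_2q\|_k\le C\|g\|_k$.
\end{lemma}

\begin{proof}
For almost every $x_1$, the function $dq$ is absolutely continuous on $[0,1]$. It vanishes at both endpoints, since $1/d$ is not square integrable for the weight $d$ near either of them. Hence
\[
\frac qd=\frac1{(1-x_2)^2}\int_0^1s(1-sx_2)\,g(x_1,sx_2)\dd s .
\]
On $\{x_2<2/3\}$ we have $d\sim x_2$, and a change of variables gives
\[
\big\|x_2^{(1+\alpha_2)/2}\partial^\alpha[g(x_1,sx_2)]\big\|_{L^2(x_2<2/3)}\le Cs^{\alpha_2/2-1}\|g\|_k\le Cs^{-1}\|g\|_k
\]
for $|\alpha|\le k$. The factor $s$ in the integral cancels this loss. Minkowski's inequality, together with the symmetric argument on $\{x_2>1/3\}$, yields $\|q/d\|_k\le C\|g\|_k$. Finally, $\partial_2q=g-d'q/d$.
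\end{proof}

\begin{proposition}\label{pr:ell}
Let $1\le k\le6$, or let $k=7$ and \eqref{H} hold. Suppose that $u\in V$, $f\in\cH^{k-1}$, $G\in\cH^k$ and
\begin{equation}\label{ell}
\dv\big(\rho_0(\cC Du+G)\big)=\rho_0f\quad\text{in }\Omega .
\end{equation}
Then $Du\in\cH^k$ and
\[
\|Du\|_k\le CK,\qquad K=\|u\|_V+\|f\|_{k-1}+\|G\|_k .
\]
For $k=6$ the same is true with $\cH^6_+$ in place of $\cH^6$, for both $G$ and $Du$.
\end{proposition}

\begin{proof}
Put $S=\cC Du+G$ and $b=\partial_1m/m=\partial_1\rho_0/\rho_0$. By Lemma \ref{le:m} and \eqref{prod}, multiplication by $m^{\pm1}$ is bounded on $\cH^6_+$ and on $\cH^l$ for $l\le k$. Multiplication by $b$ is bounded on $\cH^l$ for $l\le k-1$. We use induction on $k$, so we may assume
\[
\|Du\|_{k-1}+\|S\|_{k-1}\le CK ,
\]
which is trivial when $k=1$.

\emph{The tangential derivative.} We claim that
\begin{equation}\label{tan}
\|\partial_1Du\|_{k-1}\le CK .
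\end{equation}
If $k\ge2$, then $\partial_1u\in V$ solves \eqref{ell} with the data
\[
G'=\partial_1G+bS\in\cH^{k-1},\qquad f'=\partial_1f+bf\in\cH^{k-2}.
\]
So \eqref{tan} follows from the case $k-1$.

If $k=1$, let $\delta$ be the difference quotient in $x_1$ with step $h$, and let $\delta^*$ be its adjoint. Take $\varphi=\delta^*\delta u$ in \eqref{weak}. We have
\[
\delta(\rho_0S)=\rho_0\,\delta S+(\delta\rho_0)S(\cdot+he_1),\qquad|\delta\rho_0|=d|\delta m|\le Cd .
\]
Also $\|\delta w\|_0$ and $\|\delta^*w\|_0$ are at most $\|\partial_1w\|_0$. It follows that
\[
\int_\Omega\rho_0\,\cC D\delta u:D\delta u\dd x\le CK\|D\delta u\|_0 .
\]
By \eqref{korn}, $\|D\delta u\|_0\le CK$. Letting $h\to0$ gives \eqref{tan}.

\emph{The normal derivative.} By \eqref{tan}, $\|\partial_1(mS)\|_{k-1}\le CK$. The flux $q=mSe_2$ satisfies
\[
\partial_2(dq)=dg,\qquad g=mf-\partial_1(mSe_1),
\]
so Lemma \ref{le:flux} gives $\|\partial_2q\|_{k-1}\le CK$. Thus both $q$ and $\partial_1u$ are bounded by $CK$ in $\cH^k_+\subset\cH^k$. The identity
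\begin{equation}\label{solve}
\big(\partial_2u^1+\kappa\partial_1u^2,\ (1+\kappa)\partial_2u^2\big)=q/m-Ge_2
\end{equation}
now bounds $\partial_2u$ in $\cH^k$. If $k=6$ and $G\in\cH^6_+$, it bounds $\partial_2u$ in $\cH^6_+$.
\end{proof}

\section{The Linearized Problem}\label{s:lin}

For $0<T\le1$, let $\cX$ be the Banach space of functions $X\in\bigcap_{j=0}^3C^j([0,T];Y_j)$ with $\partial_t^4X\in L^2(0,T;Y_4)$. Its norm is
\[
\|X\|_{\cX}=\sum_{j=0}^3\sup_{[0,T]}\|\partial_t^jX\|_{Y_j}+\|\partial_t^4X\|_{L^2(0,T;Y_4)} .
\]
Let $\cX_0$ be the closed subspace on which $\partial_t^jX(0)=0$ for $j\le3$.

We use the theorem of Lions \cite[Chapter 3]{LM} in the following form. Let $V\subset H$ be a dense inclusion of separable Hilbert spaces. Let $\mathfrak a$ be a bounded bilinear form on $V$ with $\mathfrak a(z,z)+C\|z\|_H^2\ge c\|z\|_V^2$. For $z^0\in H$ and $\ell\in L^2(0,T;V')$, the problem
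\[
\partial_tz+\mathfrak a(z,\cdot)=\ell,\qquad z(0)=z^0
\]
has a unique solution in $C([0,T];H)\cap L^2(0,T;V)$. Its norm there is at most $C(\|z^0\|_H+\|\ell\|_{L^2V'})$, uniformly for $T\le1$.

\begin{proposition}\label{pr:lin}
Let $F\in\cX$, $u_0,\dots,u_3\in V$ and $u_4\in\cH^0$ satisfy \eqref{data} with $F_j=\partial_t^jF(0)$. Then the problem
\begin{equation}\label{lin}
\rho_0\partial_tv=\dv\big(\rho_0(\cC Dv+F)\big),\qquad\partial_t^jv(0)=u_j\quad(0\le j\le4),
\end{equation}
has a solution which depends linearly on $(F,u_0,\dots,u_4)$ and satisfies
\begin{equation}\label{linest}
\|Dv\|_{\cX}+\|v\|_{C^4([0,T];\cH^0)}\le C\Big(\|F\|_{\cX}+\sum_{j\le3}\|u_j\|_V+\|u_4\|_0\Big).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lions' theorem with $H=L^2(\rho_0\dd x)$ and $\mathfrak a(z,\varphi)=\int\rho_0\,\cC Dz:D\varphi$, which is allowed by \eqref{korn}. We obtain $z_4\in C([0,T];\cH^0)\cap L^2(0,T;V)$ with
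\[
\rho_0\partial_tz_4=\dv\big(\rho_0(\cC Dz_4+\partial_t^4F)\big),\qquad z_4(0)=u_4 .
\]
For $j=3,2,1,0$ put $z_j=u_j+\int_0^tz_{j+1}\dd s\in C([0,T];V)$. Integrate the equation in time and add \eqref{data}. Doing this four times gives
\begin{equation}\label{chain}
\rho_0z_{j+1}=\dv\big(\rho_0(\cC Dz_j+\partial_t^jF)\big),\qquad 0\le j\le3,
\end{equation}
for every $t\in[0,T]$. Thus $v=z_0$ solves \eqref{lin}, and $\partial_t^jv=z_j$.

Now apply Proposition \ref{pr:ell} to \eqref{chain} for $j=3,2,1,0$ in turn. At step $j$ we know that $z_{j+1}\in\cH^{6-2j}$ and $\partial_t^jF\in Y_j$. We conclude that $Dz_j\in Y_j$. For $j\ge1$, inequality \eqref{triv} then gives $z_j\in\cH^{8-2j}$, as the next step requires. The same estimates, applied to $z_j(t)-z_j(s)$, give continuity in time. Their sum is \eqref{linest}.
\end{proof}

\section{Proof of Theorem \ref{th:main}: Existence}\label{s:ex}

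\subsection{The nonlinear term}

\begin{lemma}\label{le:alg}
For $X,W\in\cX$ and $Z\in\cX_0$,
\begin{gather}
\|XW\|_{\cX}\le C\|X\|_{\cX}\|W\|_{\cX},\label{a1}\\
\Big\|\int_0^tZ\dd s\Big\|_{\cX}\le C\sqrt T\,\|Z\|_{\cX},\label{a2}\\
\|WZ\|_{\cX}\le C\Big(\sup_{[0,T]}\|W\|_{Y_0}+\sqrt T\,\|W\|_{\cX}\Big)\|Z\|_{\cX}.\label{a3}
\end{gather}
Moreover $WZ$ and $\int_0^tZ\dd s$ belong to $\cX_0$.
\end{lemma}

\begin{proof}
If $i+l\le4$, then \eqref{Y} bounds $\partial_t^iX\,\partial_t^lW$ in $Y_{i+l}$, and at most one factor is a fourth derivative. Leibniz's rule gives \eqref{a1}.

For $Z\in\cX_0$ and $l\le3$ we have $\partial_t^lZ=\int_0^t\partial_t^{l+1}Z\dd s$. Therefore
\begin{equation}\label{small}
\sup_{[0,T]}\|\partial_t^lZ\|_{Y_{l+1}}\le\sqrt T\,\|Z\|_{\cX}.
\end{equation}
Together with $\|\int_0^tZ\dd s\|_{Y_0}\le T\|Z\|_{\cX}$, this proves \eqref{a2}.

In $\partial_t^j(WZ)$, the term $W\partial_t^jZ$ accounts for the first summand in \eqref{a3}. The other terms are $\partial_t^iW\,\partial_t^lZ$ with $i\ge1$ and $i+l=j\le4$. For these, \eqref{Y} gives $Y_i\cdot Y_{l+1}\subset Y_j$, and we use \eqref{small}. The last assertion is immediate.
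\end{proof}

\begin{lemma}\label{le:N}
Let $R\ge1$ and $T\le c/R$. If $\|X\|_{\cX},\|X'\|_{\cX}\le R$ and $X-X'\in\cX_0$, then $\cN(X)-\cN(X')\in\cX_0$ and
\[
\|\cN(X)\|_{\cX}\le P(R),\qquad\|\cN(X)-\cN(X')\|_{\cX}\le\sqrt T\,P(R)\|X-X'\|_{\cX}.
\]
\end{lemma}

\begin{proof}
Since $\|\int_0^tX\dd s\|_{Y_0}\le TR$, the Neumann series in the algebra $Y_0$ defines $A\in C^1([0,T];Y_0)$. As $\cP(I)=0$, we have
\begin{equation}\label{A}
\sup_{[0,T]}\big(\|A-I\|_{Y_0}+\|\cP(A)\|_{Y_0}\big)\le CTR .
\end{equation}
Differentiate $\partial_tA=-AXA$ up to three times and use \eqref{Y}. This bounds $\partial_t^{j+1}A$ in $C([0,T];Y_j)$ successively for $j=0,1,2,3$. Hence $\|A\|_{\cX}\le P(R)$. Since $\rho_0\in Y_0$, the first estimate follows from \eqref{a1}.

Let $Z=X-X'$, and let $A'$ correspond to $X'$. Then
\begin{equation}\label{diff}
\begin{gathered}
A-A'=-A\Big(\int_0^tZ\dd s\Big)A',\\
\cN(X)-\cN(X')=\cP(A)Z+\big(\cP(A)-\cP(A')\big)X'+\rho_0\big(\cQ(A)-\cQ(A')\big).
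\end{gathered}
\end{equation}
The term $\cP(A)Z$ is estimated by \eqref{a3} and \eqref{A}. The other two are sums of products with a factor from $A-A'$, so \eqref{a1} and \eqref{a2} apply. All three lie in $\cX_0$.
\end{proof}

\subsection{The initial time derivatives}
By \eqref{Eeq}, $Du_j\in\cH^{7-2j}$ for $j\le3$. We need one element $X^*\in\cX$ with
\begin{equation}\label{start}
\partial_t^jX^*(0)=Du_j\quad(j\le3),\qquad\|X^*\|_{\cX}\le CE_0^{1/2}.
\end{equation}
Lemma \ref{le:sphere} lets us use the usual extension formula of trace theory (compare \cite[Chapter 1]{LM}). Let $\Lambda$ multiply the coefficient $f_{\xi n}$ by $\mu_{\xi n}$. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and set
\[
X^*=\sum_{j=0}^3\frac{t^j}{j!}\,\chi(t\Lambda)Du_j .
\]
We have $\partial_t^i(t^j\chi(t\mu))=\mu^{i-j}\chi_{ij}(t\mu)$ with $\chi_{ij}\in C_c^\infty$ and $\chi_{ij}(0)=j!\,\delta_{ij}$. By Lemma \ref{le:sphere} and dominated convergence, $\partial_t^iX^*\in C([0,T];\cH^{7-2i})$ for $i\le3$, with the stated bound and initial values. For $i=4$ we use
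\[
\int_0^\infty\mu^{8-2j}|\chi_{4j}(t\mu)|^2\dd t=C\mu^{7-2j}.
\]
This proves \eqref{start}.

\subsection{The contraction}
Let $X\in X^*+\cX_0$ be as in Lemma \ref{le:N}. Then $\partial_t^j\cN(X)(0)=F_j$ for $j\le3$, so Proposition \ref{pr:lin} applies with $F=\cN(X)$. Let $v$ be the solution it provides, and put $\Phi(X)=Dv$. Then $\Phi(X)\in X^*+\cX_0$.

Let $R_0=C(1+E_0)\ge\max\{1,\|X^*\|_{\cX}\}$. For $T\le c/R_0$, Lemma \ref{le:N} and \eqref{linest} give
\[
\|\Phi(X^*)-X^*\|_{\cX}\le R_1,
\]
where $R_1$ is a polynomial in $E_0$ that does not depend on $T$. Set
\[
\mathcal B=\{X\in X^*+\cX_0:\ \|X-X^*\|_{\cX}\le2R_1\},\qquad R=R_0+2R_1 ,
\]
and let $T\le c/R$. For $X,X'\in\mathcal B$, the difference of the two linear solutions corresponds to $F=\cN(X)-\cN(X')\in\cX_0$ and $u_j=0$. Hence
\[
\|\Phi(X)-\Phi(X')\|_{\cX}\le\sqrt T\,P(R)\|X-X'\|_{\cX}\le\tfrac12\|X-X'\|_{\cX}
\]
when $T$ is small in terms of $R$ and $\rho_0$. So $\Phi$ maps $\mathcal B$ into itself and has a fixed point $X=Dv$. By \eqref{N}, $v$ solves \eqref{lag}.

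Estimate \eqref{linest} bounds $\|Dv\|_{\cX}+\|v\|_{C^4([0,T];\cH^0)}$ by a polynomial in $E_0$. If \eqref{H} holds, then $Y_0=\cH^7$, and \eqref{Eeq} gives \eqref{bound}. Otherwise $Y_0\subset\cH^6$, and only the terms with eight space derivatives are lost.

In both cases $Y_0\subset H^3$ and $Y_1\subset H^2$, while $v,\partial_tv\in C([0,T];L^2)$ by \eqref{triv} and \eqref{emb}. This gives \eqref{reg}. Thus $v$ is classical, with $J>0$ by \eqref{A}. The equation
\[
\rho_0\partial_tv=\rho_0\dv\cS+\cS D\rho_0
\]
holds on $\overline\Omega$ by continuity. On $\Gamma$ it reduces to \eqref{bc}.

\section{Proof of Theorem \ref{th:main}: Uniqueness}\label{s:uniq}

Let $v$ be the solution just constructed, and let $v'$ be any classical solution with the same data. On their common time interval, $w=v-v'$ satisfies
\[
\rho_0\partial_tw=\dv\big(\rho_0(\cC Dw+G)\big),\qquad G=\cN(Dv)-\cN(Dv').
\]
The identities \eqref{diff} hold pointwise. With \eqref{A} they give
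\[
|G|\le CTR\,|Dw|+C'\int_0^t|Dw|\dd s ,
\]
where $C'$ may depend on both solutions but $C$ does not. We may assume that $T$ was chosen with $CTR$ small. Testing with $w$ and using \eqref{korn}, we absorb the first term and find
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho_0|w|^2\dd x+c\|Dw\|_0^2\le C\|w\|_0^2+C'\int_0^t\|Dw\|_0^2\dd s .
\]
Gronwall's inequality for $\int\rho_0|w|^2\dd x+c\int_0^t\|Dw\|_0^2\dd s$ gives $w=0$. This completes the proof of Theorem \ref{th:main}. \qed

\begin{proof}[Proof of Theorem \ref{th:euler}]
The map $\eta(\cdot,t)-x$ has Lipschitz constant at most $CTR$. For small $T$, $\eta(\cdot,t)$ is therefore a $C^2$ diffeomorphism onto its image. Classical solutions of \eqref{euler} and \eqref{lag} correspond to each other through $u\circ\eta=v$ and $\rho\circ\eta=\rho_0\det A$. This gives existence and uniqueness.

If $f\in Y_0$, then $D^3f\in\cH^1$, so $dD^4f\in L^2$ and $\rho_0f\in H^4$. Hence $\rho\circ\eta\in C([0,T];H^4)$. The other regularity assertions follow from \eqref{reg} and the chain rule. Finally, $(\nabla\rho)\circ\eta=J^{-1}A^TD\rho_0$ on $\Gamma$, so \eqref{bc} is the stated boundary condition.
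\end{proof}

\section{Well-Posedness on General Domains}\label{s:gen}

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^8$ boundary. Cover $\overline\Omega$ by finitely many small patches $\Psi_\nu(U_\nu)$ of two kinds.
\begin{itemize}
\item For a boundary patch, $U_\nu$ is a half-disc in the slab, based on $\{y_2=0\}$. The map $\Psi_\nu$ is $y\mapsto(y_1,y_2+\gamma_\nu(y_1))$, with $\gamma_\nu\in C^8$, followed by a rigid motion.
\item For an interior patch, $U_\nu$ is a disc compactly contained in the slab, and $\Psi_\nu$ is a translation.
\end{itemize}
As in \cite[\S13]{LWX}, the energy is the sum over $\nu$ of \eqref{E}, formed from $v\circ\Psi_\nu$ and $\rho_0\circ\Psi_\nu$ on $U_\nu$. The norms $\|\cdot\|_k$ are defined in the same way, and \eqref{H} is understood in every chart.

\begin{theorem}
With these conventions, Theorems \ref{th:main} and \ref{th:euler} hold on $\Omega$.
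\end{theorem}

\begin{proof}
Let $\{\zeta_\nu\}$ be a smooth partition of unity subordinate to the patches. We check the three ingredients that involve coordinates.

\emph{The spaces.} A transition map $\Theta$ between boundary charts is $C^8$ and has $\Theta_2\sim y_2$. Thus $\partial_1^l\Theta_2=O(y_2)$ for $l\le7$. By the chain rule, for $|\alpha|\le7$ the coefficient of $(\partial^\beta f)\circ\Theta$ in $\partial^\alpha(f\circ\Theta)$ is a sum of products containing $\beta_2$ derivatives of $\Theta_2$. At most $\alpha_2$ of these involve $\partial_2$. The coefficient is therefore $O(y_2^{(\beta_2-\alpha_2)_+})$, which makes up for the difference in weights.

Hence, for $k\le7$, the norm $\|f\|_k$ is equivalent to the sum of the slab norms of $(\zeta_\nu f)\circ\Psi_\nu$. Since $D\Psi_\nu\in C^7$, gradients in $x$ and in $y$ have equivalent norms. Now \eqref{triv}, \eqref{Eeq}, \eqref{prod}, \eqref{emb}, \eqref{Y} and the density statement follow by localization. To obtain \eqref{start}, extend the data $\zeta_\nu Du_j$ on the slab, cut off in the chart, and add. Lemma \ref{le:m} applies in each chart to $\chi\,\rho_0\circ\Psi_\nu+(1-\chi)d$, where $\chi$ is a cutoff equal to $1$ near the support of $\zeta_\nu\circ\Psi_\nu$.

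\emph{Coercivity.} In a boundary patch, use coordinates in which $\Omega$ is $\{x_2>\gamma_\nu(x_1)\}$. The translates $(\zeta_\nu u)(\cdot+se_2)$, $s>0$, restricted to this set, vanish outside a fixed bounded Lipschitz subdomain. Apply Korn's inequality to them and integrate in $s$. This gives the weight $x_2-\gamma_\nu(x_1)\sim\rho_0$. Summing over all patches proves \eqref{korn}.

\emph{The elliptic estimate.} Assume inductively that $\|Du\|_{k-1}\le CK$. Then $\zeta_\nu u$ solves \eqref{ell} with the data
\[
\zeta_\nu f+SD\zeta_\nu,\qquad\zeta_\nu G-\cC(u\otimes D\zeta_\nu),
\]
which obey the same bounds as $f$ and $G$. Let $B=(D\Psi_\nu)^{-1}\in C^7$. Since $\det B=1$, the equation keeps its form in the chart, with $G$ replaced by $GB^T$ and $\cC X$ by $\cC(XB)B^T$.

The proof of Proposition \ref{pr:ell} applies to solutions supported in the chart, with two changes. First, $\partial_1$ or $\delta$ may fall on $B$. This adds a term bounded in $\cH^{k-1}$ by $C\|Du\|_{k-1}$. Second, the matrix acting on $\partial_2u$ in \eqref{solve} becomes $|n|^2I+\kappa\,n\otimes n$, where $n=B^Te_2$. It has an inverse of class $C^7$. Summation over $\nu$ proves the proposition on $\Omega$.

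The rest of Sections \ref{s:lin}--\ref{s:uniq} makes no use of coordinates.
\end{proof}

\section{Proof of Theorem \ref{th:example}}\label{s:example}

We return to the slab, with $\kappa=0$.

\subsection{The data}
Fix a nonzero $\phi\in C_c^\infty(1,2)$ with $0\le\phi\le1$, and put $\xi_k=2^{k+1}\pi$. Let $\rho_*(x_2)$ be smooth and positive on $(0,1)$, equal to $x_2$ for $x_2\le1/4$ and to $1-x_2$ for $x_2\ge3/4$. Set
\[
\rho_0=\rho_*\sigma,\qquad\sigma=1+\sum_{k\ge1}\xi_k^{-6}\cos(\xi_kx_1)\phi(\xi_kx_2).
\]
The summands have disjoint supports in $\{x_2<1/4\}$. Choose a smooth $u_0$ which equals $x_2^6\sin(2\pi x_1)e_1$ for $x_2\le1/4$ and vanishes for $x_2\ge3/4$.

Let $O_r$ be the class of smooth functions on $\{0<x_2<1/4\}$ with $|D^nf|\le C_nx_2^{r-n}$ for all $n$. Then $\sigma-1\in O_6$ and $\rho_0-x_2\in O_7$, so \eqref{depth} holds. In this region \eqref{data} reads
\[
u_{j+1}=Lu_j+Du_j\,D\log\sigma+\rho_0^{-1}\dv(\rho_0F_j),\qquad L=\Delta+x_2^{-1}\partial_2 .
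\]
Each $L^ju_0$ is an even polynomial in $x_2$ with smooth coefficients. It is divisible by $x_2^{6-2j}$ when $j\le3$. We claim that
\begin{equation}\label{jets}
u_j-L^ju_0+2\delta_{j1}e_2\in O_{8-2j}\qquad(0\le j\le4).
\end{equation}

Suppose this holds up to some $j\le3$. Then $Du_i\in O_{5-2i}$ for $i\le j$, and so $Du_j\,D\log\sigma\in O_{10-2j}$. The term $F_0=-\rho_0I$ contributes $-2D\rho_0\in-2e_2+O_6$. For $j\ge1$, every monomial of $F_j$ contains a factor $Du_i\in O_{7-2j}$, $i<j$, and a further factor in $O_1$, which is either $\rho_0$ or another $Du_{i'}$. Hence $F_j\in O_{8-2j}$, and its contribution lies in $O_{7-2j}$. Since $L$ maps $O_r$ to $O_{r-2}$, we obtain \eqref{jets} for $j+1$.

The $u_j$ are smooth in $\Omega$ and constant for $x_2>3/4$. By \eqref{jets}, $u_j\in W^{8-2j,\infty}(\Omega)$, so $E_0<\infty$. Since $(\partial_2^2+x_2^{-1}\partial_2)x_2^n=n^2x_2^{n-2}$, we also have
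\begin{equation}\label{u3}
u_3(x_1,0)=36\cdot16\cdot4\,\sin(2\pi x_1)e_1 .
\end{equation}

\subsection{The contradiction}
Suppose that $E(t,v)$ is bounded on $[0,T']$. Then $Dv$ is bounded in $\cH^7$. For each $t\le T'$ it follows that $D\eta,A,\cS\in\cH^7$, and we know that $\partial_tv\in\cH^6$. For $x_2<1/4$, equation \eqref{lag} says that
\[
x_2\,\cS D\log\sigma=x_2\partial_tv-\dv(x_2\cS).
\]
Let $\varphi_k=\zeta(x_1)\cos(\xi_kx_1)\phi(\xi_kx_2)$ with $\zeta\in C^\infty(\T)$. Testing with $\partial_1^7\varphi_k$ gives
\[
\int x_2\,\cS D\log\sigma\ \partial_1^7\varphi_k\dd x=\int x_2\big(\partial_1^6\partial_tv\ \partial_1\varphi_k-\partial_1^7\cS\,D\varphi_k\big)\dd x .
\]
The right side tends to zero, since $\|D\varphi_k\|_0\le C$ and the supports shrink to the boundary.

On the support of $\varphi_k$, write $\xi=\xi_k$ and $y=\xi x_2$. There
\[
D\log\sigma\ \partial_1^7\varphi_k=\xi^2\zeta\sin(\xi x_1)\phi(y)\big(-\sin(\xi x_1)\phi(y),\ \cos(\xi x_1)\phi'(y)\big)+O(\xi),
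\]
and $x_2\dd x_2=\xi^{-2}y\dd y$. As $\cS$ is continuous on $\overline\Omega$, the Riemann--Lebesgue lemma shows that the left side tends to
\[
-\frac12\int_1^2y\,\phi^2\dd y\int_\T\zeta(x_1)\,\cS(x_1,0,t)e_1\dd x_1 .
\]
Thus $\cS e_1=0$ on $\{x_2=0\}$. By \eqref{bc}, also $\cS e_2=0$ there. Since $\cS=Dv\,AA^T$ on $\Gamma$, we conclude that $Dv=0$ on $\{x_2=0\}$ for all $t\le T'$.

So $v(x_1,0,t)$ does not depend on $x_1$. But $v\in C^3([0,T];H^1(\Omega))$, because $Dv\in\cX$ and $\cH^1\subset L^2$. Hence the trace of $u_3=\partial_t^3v(0)$ does not depend on $x_1$ either. This contradicts \eqref{u3}. \qed

\end{document}
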